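\documentclass[11pt,leqno]{amsart}
\usepackage{a4,amsmath,amssymb,amsthm,mathrsfs,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{art}[thm]{}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textit{(\roman*)},ref=\textit{(\roman*)}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\an}{{\rm an}}
\newcommand{\metr}{{\|\hspace{1ex}\|}}
\newcommand{\Ocal}{\mathscr O}
\newcommand{\Pcal}{\mathscr P}
\newcommand{\Kcal}{\mathscr K}
\newcommand{\Lfrak}{\mathfrak L}
\newcommand{\Ufrak}{\mathfrak U}
\newcommand{\Xfrak}{\mathfrak X}
\DeclareMathOperator{\trop}{trop}
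\DeclareMathOperator{\Spf}{Spf}

\title[Monge--Amp\`ere equations on abelian varieties]{Brouwer's theorem and
non-archimedean Monge--Amp\`ere equations on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burgos Gil, Gubler, Jell and K\"unnemann solved the non-archimedean
Monge--Amp\`ere equation on an abelian variety for every measure on the
canonical skeleton. We give a short proof of their theorem. We locate the
support of the Monge--Amp\`ere measure of a polyhedral metric, and then obtain
the prescribed masses from Brouwer's fixed point theorem without computing
them. No complex or real Monge--Amp\`ere equation and no Mumford model is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $L$ be an ample line bundle on a projective variety $X$ of dimension $g$
over a non-archimedean field. Chambert-Loir \cite{CL} attached to each
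continuous semipositive metric on $L$ a measure $c_1(L,\metr)^{\wedge g}$ on the
Berkovich space $X^\an$. The non-archimedean Calabi--Yau problem asks which
measures arise in this way. By a theorem of Yuan and Zhang \cite{YZ}, the
measure determines the metric up to scaling. Boucksom, Favre and Jonsson
\cite{BFJ} proved an existence theorem in residue characteristic zero. Its
extensions to other residue characteristics, such as \cite{FGK}, assume
resolution of singularities.

For abelian varieties, no such hypothesis is needed. Liu \cite{Liu} treated
smooth measures in the totally degenerate case. The general statement is due to
Burgos Gil, Gubler, Jell and K\"unnemann. It is the final theorem in the
introduction of \cite{BGJK}, and the theory developed there leads up to it.

\begin{theointro}\label{main}
Let $K$ be a non-trivially valued non-archimedean field, let $A$ be an abelian
variety of dimension $g$ over $K$, and let $L$ be an ample line bundle on $A$.
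Every positive Radon measure $\mu$ of mass $\deg_L(A)$ on the canonical skeleton
of $A^\an$ has the form
\[
\mu=c_1(L,\metr)^{\wedge g}
\]
for a continuous semipositive metric $\metr$ on $L^\an$. This metric is unique
up to scaling.
\end{theointro}

The purpose of this paper is to give a simpler proof of existence. For
uniqueness we rely on \cite{YZ}, as does \cite{BGJK}.

\subsection{Earlier proofs}
The proof in \cite{BGJK} has two halves. In the first, a real Monge--Amp\`ere
equation on the skeleton is transported to an auxiliary complex abelian variety,
where it is solved by the theorems of Guedj--Zeriahi and Dinew. In the second,
intersection numbers on Mumford models are computed in order to identify the
non-archimedean Monge--Amp\`ere measure with a multiple of the real one. The
first half can be replaced by optimal transport, following Cordero-Erausquin
\cite{CE} and Hultgren--\"Onnheim \cite{HO}. The second was extended to
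subvarieties by Gubler and Stadl\"oder \cite{GS}. Either way, one solves an
auxiliary equation and proves a formula that compares two measures.

\subsection{The argument}
We need neither half. Fix a finite subset $S$ of the skeleton. A vector
$t\in\R^S$ determines a convex envelope and hence a semipositive metric. By a
maximum principle (Lemma \ref{shilov}), the measure of this metric lives on the
points of $S$ at which the envelope takes the prescribed value. So it vanishes
at $s$ as soon as $t_s$ is much larger than some other coordinate of $t$. The
masses depend continuously on $t$ and their sum is $\deg_L(A)$. By Brouwer's
theorem, these properties force every measure of this total mass on $S$ to
occur. The Arzel\`a--Ascoli theorem then gives all measures on the skeleton.

The use of a topological argument to prescribe the curvatures of a polyhedron is
Alexandrov's idea \cite{Ale}. Envelopes at finitely many points appear in
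\cite{BFJ}. Closest to our fixed point step is work of Fang \cite{Fan}, who uses
the mapping degree to prescribe the equidistribution measure of a possibly
singular ``Shilov finite'' metric. As he notes, continuity of envelopes is
needed to pass from there to the Monge--Amp\`ere equation. From \cite[\S 8]{BGJK}
we take the class of metrics, the idea of forming maxima over finitely many
orbits of affine functions, and the idea of descending by uniqueness. We use no
result proved in \cite{BGJK}.

Section \ref{sec:models} contains two lemmas on model metrics. In Section
\ref{sec:toric} we locate the support, and in Section \ref{sec:MA} we prove
Theorem \ref{main}. The appendix, which is independent of the rest, gives a
short proof of the correspondence theorem of \cite{BGJK} for continuous
$\theta$-psh functions.

\subsection{Notation and conventions}
Non-archimedean fields are complete. We write $v=-\log|\ |$ and
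$\Gamma=v(K^\times)$. Until \S\ref{subsec:descent}, the field $K$ is
algebraically closed and non-trivially valued, so $\Gamma$ is divisible and
dense in $\R$. Analytic spaces are those of Berkovich \cite{Ber}. A \emph{frame}
is a nowhere vanishing section of a line bundle.

\section{Model metrics}\label{sec:models}

We recall the standard facts about metrics that we use, referring to
\cite[\S\S 2--3]{GM} for details, and deduce two lemmas.

\begin{art}\label{formal}
Let $L$ be a line bundle on a reduced compact strictly analytic space $Z$. A
metric on $L$ is \emph{formal} if it is induced by a line bundle $\Lfrak$ on a
formal model $\Xfrak$ of $Z$. Equivalently, $Z$ is covered by finitely many
strictly affinoid domains on which $L$ has a frame of norm $1$. We always choose
$\Xfrak$ with reduced special fibre. Such models are cofinal, and we can arrange
that a given strictly affinoid domain is the generic fibre of an open subset of
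$\Xfrak$. A section $s$ over the generic fibre of an open subset $\Ufrak$
extends to $\Lfrak|_\Ufrak$ if and only if $\|s\|\le1$. The extension is
non-zero at the reduction of a point $x$ if and only if $\|s(x)\|=1$.

A formal metric is \emph{nef} if $\Lfrak$ has non-negative degree on every
complete curve in the special fibre. This is independent of the model and
preserved by pull-back. It is also a local condition: it holds if it holds on a
compact strictly analytic neighbourhood of each point (\cite[\S 6]{GK},
\cite[\S 3]{GM}).
\end{art}

\begin{art}\label{measures}
Let $L$ be a line bundle on a projective variety $X$ of dimension $g$. A metric
on $L^\an$ is a \emph{nef model metric} if some power $\metr^{\otimes r}$ is
formal and nef. If $(\Xfrak,\Lfrak)$ induces this power, then by definition
\begin{equation}\label{CLmeasure}
c_1(L,\metr)^{\wedge g}=r^{-g}\sum_Y\deg_\Lfrak(Y)\,\delta_{x_Y}.
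\end{equation}
Here $Y$ runs through the irreducible components of the special fibre, and $x_Y$
is the unique point reducing to the generic point of $Y$. A \emph{continuous
semipositive metric} is a uniform limit of nef model metrics. The assignment
\eqref{CLmeasure} extends to these metrics. It yields positive measures of mass
$\deg_L(X)$, and it takes uniform convergence to weak convergence (\cite{CL},
\cite[\S 3]{Gub07}).
\end{art}

The first lemma is due to Gubler and Martin \cite[\S 3]{GM} in the algebraic
case.

\begin{lem}\label{min}
The minimum of finitely many nef formal metrics on a line bundle over $Z$ is a
nef formal metric.
\end{lem}

\begin{proof}
It suffices to treat two metrics. On the members of a finite affinoid covering,
their quotient is $|h|$ for a unit $h$. Subdividing into $\{|h|\le1\}$ and
$\{|h|\ge1\}$ shows that the minimum is formal. Let $\Lfrak_1,\Lfrak_2,\Lfrak$
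induce the two metrics and their minimum on a common model. The identity extends
to maps $\Lfrak_i\to\Lfrak$, and at each point of the special fibre one of them
is an isomorphism. Applying this at the generic point of a complete curve $C$,
we get $\deg_\Lfrak(C)\ge\deg_{\Lfrak_i}(C)\ge0$ for some $i$.
\end{proof}

The second lemma is the maximum principle mentioned in the introduction. Recall
that the \emph{Shilov boundary} of an affinoid space is the smallest closed
subset on which the absolute value of every analytic function attains its
maximum.

\begin{lem}\label{shilov}
In the setting of \ref{measures}, let $\metr$ be a nef model metric. Let
$V\subset X^\an$ be a strictly affinoid domain on which some power of $L$ has a
frame of norm $1$. Then every atom of $c_1(L,\metr)^{\wedge g}$ in $V$ belongs
to the Shilov boundary of $V$.
\end{lem}

\begin{proof}
Choose $r$ and $(\Xfrak,\Lfrak)$ as in \ref{measures} so that $V$ is the generic
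fibre of an open subset $\Ufrak$ and the frame trivializes $\Lfrak|_\Ufrak$. The
identity of $V$ extends to $\rho\colon\Ufrak\to\Spf\Ocal(V)^\circ$. As a
morphism between two models of the same space, $\rho$ is proper
\cite[\S 4]{Tem}. The special fibre of its target is the canonical reduction
$\widetilde V$, which has dimension $g$.

Let $x_Y\in V$ be an atom. Then $\Lfrak|_Y$ is nef of positive degree, hence
big. So it has positive degree on every complete curve through a general point
of $Y$. The fibres of $\rho$ on $Y\cap\Ufrak$ are complete and $\Lfrak$ is
trivial on them. Therefore $\rho$ is generically finite on $Y\cap\Ufrak$, and
$x_Y$ reduces to a generic point of $\widetilde V$. The points with this
property form the Shilov boundary \cite[Proposition 2.4.4]{Ber}.
\end{proof}

\section{Toric metrics on abelian varieties}\label{sec:toric}

Let $L$ be an ample line bundle on an abelian variety $A$ of dimension $g$. We
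attach metrics on $L$ to functions on the skeleton, and we locate the support of
the measure when the function is polyhedral.

\subsection{Raynaud uniformization}
The facts in this subsection can be found in \cite{BL}, \cite[\S 6.5]{Ber} and
\cite[\S 4]{Gub10}.

\begin{art}\label{raynaud}
There is an extension $0\to\T\to E\xrightarrow{q}B\to0$ of an abelian variety
$B$ with good reduction by a torus $\T$, and a discrete subgroup
$\Lambda\subset E(K)$ with $A^\an=E^\an/\Lambda$. The quotient map
$p\colon E^\an\to A^\an$ is a local isomorphism. A rigidified line bundle on $B$
extends to the abelian scheme with generic fibre $B$ and so carries a formal
metric. This metric is nef if the line bundle is ample.

Let $M$ be the character lattice of $\T$ and $N$ its dual. Each $m\in M$
determines a rigidified line bundle $E_m\in{\rm Pic}^0(B)$ and a frame $e_m$ of
$q^*E_m$. The continuous map $\trop\colon E^\an\to N_\R$ is defined by
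\begin{equation}\label{trop}
\langle m,\trop(x)\rangle=-\log\|e_m(x)\|.
\end{equation}
It identifies $\Lambda$ with a lattice of full rank in $N_\R$. It has a
continuous $\Lambda$-equivariant section $\iota$. The induced map
$\bar\iota\colon N_\R/\Lambda\to A^\an$ is a homeomorphism onto the
\emph{canonical skeleton}.
\end{art}

\begin{art}\label{charts}
Let $W\subset B^\an$ be the generic fibre of a sufficiently small non-empty
formal affine open subset of the abelian scheme. Then
$q^{-1}(W)\simeq W\times\T^\an$, in such a way that $\trop$ becomes the usual
tropicalization of the second factor. Let $P\subset N_\R$ be a
\emph{$\Gamma$-rational} polytope, that is, one defined by inequalities $m\ge c$
with $m\in M$ and $c\in\Gamma$. Then
\[
V(W,P)\coloneqq q^{-1}(W)\cap\trop^{-1}(P)
\]
is strictly affinoid. Its analytic functions are the convergent Laurent series
$h=\sum_m a_m\chi^m$ with $a_m\in\Ocal(W)$. For $\omega\in P$, the point
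$\iota(\omega)$ is given by
\[
|h(\iota(\omega))|=\max_m|a_m|_{\sup}\,e^{-\langle m,\omega\rangle}.
\]
This number bounds $|h|$ on the fibre over $\omega$, and it is convex in
$\omega$. Hence every point of the Shilov boundary of $V(W,P)$ is of the form
$\iota(\omega)$ for an extreme point $\omega$ of $P$.
\end{art}

\begin{art}\label{Q}
We have $p^*L^\an\simeq q^*H^\an$ for a rigidified ample line bundle $H$ on $B$.
There is a polynomial $Q(\omega)=\frac12b(\omega,\omega)+(\text{linear form})$
on $N_\R$, with $b$ symmetric and positive definite, such that the metric
$e^{-Q\circ\trop}q^*\metr_H$ descends to $L^\an$. For $\lambda\in\Lambda$, the
affine function
\[
z_\lambda(\omega)\coloneqq Q(\omega+\lambda)-Q(\omega)
=b(\lambda,\omega)+Q(\lambda)
\]
has slope in $M$ and constant term in $\Gamma$.

We identify functions on $N_\R/\Lambda$ with periodic functions on $N_\R$. A
continuous function $u$ on $N_\R/\Lambda$ defines a continuous metric $\metr_u$
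on $L^\an$ by
\[
p^*\metr_u=e^{-(Q+u)\circ\trop}\,q^*\metr_H .
\]
If this metric is semipositive, we put
$\mu_u\coloneqq c_1(L,\metr_u)^{\wedge g}$.
\end{art}

\subsection{Polyhedral functions}

\begin{definition}\label{polyhedral}
A function $u$ on $N_\R/\Lambda$ is \emph{polyhedral} if there are finitely many
affine functions $\ell_j$ on $N_\R$ with
$u(\omega)=\max_{j,\lambda}(\ell_j-Q)(\omega+\lambda)$, where $\lambda$ runs
through $\Lambda$. Equivalently,
\begin{equation}\label{max}
Q+u=\max_{j,\lambda}\ell_{j,\lambda},\qquad
\ell_{j,\lambda}(\omega)\coloneqq\ell_j(\omega+\lambda)-z_\lambda(\omega).
\end{equation}
We call $u$ \emph{rational} if the $\ell_j$, and hence all the affine functions
$\ell_{j,\lambda}$, can be chosen with slopes in $M_\Q$ and constant terms in
$\Gamma$. A point $\omega\in N_\R$, or its class modulo $\Lambda$, is a
\emph{vertex} of $u$ if $Q+u$ is affine on no open segment containing $\omega$.
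\end{definition}

Call a pair $(j,\lambda)$ \emph{active} at $\omega$ if it attains the maximum in
\eqref{max} at $\omega$. We will use two remarks. First, $Q$ grows
quadratically. So if $\omega$ and the $\ell_j$ vary in bounded sets, then only
finitely many pairs are ever active. In particular $u$ depends continuously on
the $\ell_j$ for the uniform norm. Second, suppose that $Q+u$ is affine on an
open segment containing $\omega$ and that $(j,\lambda)$ is active at $\omega$.
Then $Q+u=\ell_{j,\lambda}$ on the segment, because the difference is affine,
non-negative and zero at $\omega$.

\begin{prop}\label{support}
If $u$ is polyhedral, then $\metr_u$ is semipositive and $\mu_u$ is supported on
the image under $\bar\iota$ of the set of vertices of $u$.
\end{prop}

\begin{proof}
\emph{Step 1: semipositivity for rational $u$.}
Choose $r\ge1$ such that all $r\ell_{j,\lambda}$ have slopes in $M$. For one of
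these functions $\ell=\ell_{j,\lambda}$, write $r\ell=m+v(a)$ with $m\in M$ and
$a\in K^\times$. By \eqref{trop}, multiplication by $ae_m$ is an isometry
\begin{equation}\label{isometry}
\bigl(q^*H,\;e^{-\ell\circ\trop}q^*\metr_H\bigr)^{\otimes r}
\;\simeq\;q^*(H^{\otimes r}\otimes E_m).
\end{equation}
The line bundle $H^{\otimes r}\otimes E_m$ is ample, so its metric is nef. By
\eqref{max}, on any compact strictly analytic domain of $E^\an$ the metric
$p^*\metr_u^{\otimes r}$ is the minimum of finitely many of the metrics
\eqref{isometry}. It is therefore formal and nef there, by Lemma \ref{min}. As
$p$ is a local isomorphism, $\metr_u$ is a nef model metric.

\emph{Step 2: the support for rational $u$.}
Let $p(x)$ be an atom of $\mu_u$. Put $\omega=\trop(x)$, and let
$\ell=\ell_{j,\lambda}$ for a pair that is active at $\omega$. Choose a small
$\Gamma$-rational cube $D$ with $\omega$ in its interior. Then
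$P\coloneqq D\cap\{Q+u=\ell\}$ is a $\Gamma$-rational polytope. Choose
$W\ni q(x)$ as in \ref{charts}, so small that $H^{\otimes r}\otimes E_m$ has a
frame of norm $1$ on $W$. Since $D$ is small, $p$ identifies $V(W,P)$ with an
affinoid domain in $A^\an$. On this domain $L^{\otimes r}$ has a frame of norm
$1$, by \eqref{isometry}. Lemma \ref{shilov} and \ref{charts} show that
$x=\iota(\omega)$ and that $\omega$ is an extreme point of $P$. As $\omega$ is
interior to $D$, the second remark above shows that $\omega$ is a vertex of $u$.

\emph{Step 3: arbitrary $u$.}
Approximate each $\ell_j$ by a sequence of affine functions with slopes in
$M_\Q$ and constant terms in $\Gamma$. This gives rational polyhedral functions
$u_k$ converging uniformly to $u$. Hence $\metr_u$ is semipositive, and
$\mu_u=\lim\mu_{u_k}$ is supported on the skeleton. Suppose that $\omega$ is not
a vertex of $u$. It suffices to choose the approximation so that a fixed open
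neighbourhood $U$ of $\omega$ contains no vertex of $u_k$ for large $k$. Indeed,
these $\mu_{u_k}$ then vanish on the open set $p(\trop^{-1}(U))$, and so does
their weak limit.

Let $I$ be the set of pairs that are active at $\omega$, and let $m_j$ be the
slope of $\ell_j$. By the second remark, there are $\nu\in N_\R\setminus\{0\}$
and $c\in\R$ with
\begin{equation}\label{direction}
\langle m_j,\nu\rangle-b(\lambda,\nu)=c\qquad\text{for all }(j,\lambda)\in I.
\end{equation}
Consider the subspace of $N_\R$ cut out by the equations
$b(\lambda-\lambda',\cdot)=0$, for all $(j,\lambda),(j,\lambda')\in I$ with the
same $j$. It is defined over $\Q$ and contains $\nu$. Choose non-zero
$\nu_k\in N_\Q$ in this subspace and $c_k\in\Q$, with $\nu_k\to\nu$ and
$c_k\to c$. For $(\nu_k,c_k)$ in place of $(\nu,c)$, the system
\eqref{direction} imposes at most one equation on each slope. This equation
defines a rational affine hyperplane whose distance from $m_j$ tends to $0$. So
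we can choose the approximating rational slopes to satisfy the system.

By the first remark, there is an open neighbourhood $U$ of $\omega$ on which,
for large $k$, only pairs from $I$ are active for $u_k$. The corresponding
affine functions all have derivative $c_k$ in the direction $\nu_k$. Thus
$Q+u_k$ is affine on all segments in $U$ parallel to $\nu_k$, and $u_k$ has no
vertex in $U$.
\end{proof}

\section{Monge--Amp\`ere equations on abelian varieties}\label{sec:MA}

We keep the notation of Section \ref{sec:toric}. After two elementary lemmas on
convex functions, we solve the equation over an algebraically closed field and
then descend.

\subsection{Convex envelopes}

\begin{lem}\label{compact}
The functions $u\colon N_\R/\Lambda\to\R$ for which $Q+u$ is convex form an
equicontinuous family. There is a constant $C\ge0$ with $\max u-\min u\le C$ for
all of them.
\end{lem}

\begin{proof}
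Put $|y|^2=b(y,y)$. A supporting affine function of $Q+u$ at $\omega$ gives a
vector $\xi\in N_\R$ such that
\[
u(\omega+y)\ge u(\omega)+b(\xi,y)-\tfrac12|y|^2\qquad(y\in N_\R).
\]
Taking $y=\pm\lambda$ for $\lambda$ in a basis of $\Lambda$, we get
$|b(\xi,\lambda)|\le\frac12|\lambda|^2$. So $|\xi|\le R$ with $R$ independent of
$u$ and $\omega$. Hence $u(\omega)-u(\omega+y)\le R|y|+\frac12|y|^2$ for all
$\omega$ and $y$, which proves both claims.
\end{proof}

\begin{lem}\label{envelope}
Let $S\subset N_\R/\Lambda$ be finite and non-empty. There are polyhedral
functions $u_t$, depending continuously on $t\in\R^S$ for the uniform norm, such
that
\begin{enumerate}
\item\label{below} $u_t(s)\le t_s$ for all $s\in S$;
\item\label{contact} every vertex $s$ of $u_t$ lies in $S$ and satisfies
$u_t(s)=t_s$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\widetilde S\subset N_\R$ be the preimage of $S$. We view $t$ as a periodic
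function on $\widetilde S$ and put
\[
\Pcal\coloneqq\{\ell\text{ affine}\mid \ell\le Q+t\text{ on }\widetilde S\},
\qquad f\coloneqq\sup_{\ell\in\Pcal}\ell,\qquad u_t\coloneqq f-Q.
\]
The convex function $f$ is finite, since $Q+t$ is bounded below and
$\widetilde S$ has convex hull $N_\R$. The maps
$\ell\mapsto\ell(\cdot+\lambda)-z_\lambda$ permute $\Pcal$, so $u_t$ is
periodic. Property \ref{below} and the bound
$|u_t-u_{t'}|\le\max_s|t_s-t'_s|$ are immediate. By \ref{below}, every
supporting affine function of $f$ lies in $\Pcal$. Since $Q$ grows
quadratically, all but finitely many of the inequalities defining $\Pcal$ hold
automatically on any given bounded set of affine functions.

Let $D\subset N_\R$ be compact with $D+\Lambda=N_\R$. The supporting affine
functions of $f$ at points of $D$ form a bounded set, so they lie in a polytope
$\Kcal$ in the space of affine functions. Then $\Pcal\cap\Kcal$ is a polytope.
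If the $\ell_j$ are its extreme points, we have $f=\max_j\ell_j$ on $D$. By
periodicity \eqref{max} holds everywhere, so $u_t$ is polyhedral.

Let $\ell$ support $f$ at a vertex $\omega$. Let $T\subset\widetilde S$ be the
finite set on which $\ell=Q+t$. If $\omega$ were not in the convex hull of $T$,
there would be an affine function $a$ with $a(\omega)>0$ and $a\le0$ on $T$.
Then $\ell+\varepsilon a\in\Pcal$ for small $\varepsilon>0$, which contradicts
$\ell(\omega)=f(\omega)$. So $\omega$ lies in the convex hull of $T$. We have
$f=\ell$ on $T$, and by convexity on its convex hull. Being a vertex, $\omega$
is an extreme point of this hull. Hence $\omega\in T$, which is \ref{contact}.
\end{proof}

\subsection{Existence of solutions}

\begin{prop}\label{discrete}
Let $\mu$ be a finitely supported positive measure of mass $\deg_L(A)$ on the
canonical skeleton. Then $\mu=\mu_u$ for a polyhedral function $u$.
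\end{prop}

\begin{proof}
Write $\mu=\sum_{s\in S}\alpha_s\delta_{\bar\iota(s)}$ with $\alpha_s>0$. By
Proposition \ref{support} and Lemma \ref{envelope},
\[
\mu_{u_t}=\sum_{s\in S}\beta_s(t)\,\delta_{\bar\iota(s)}\qquad(t\in\R^S).
\]
By \ref{measures}, the functions $\beta_s$ are continuous and
$\sum_s\beta_s(t)=\sum_s\alpha_s$. With $C$ from Lemma \ref{compact}, let
$\kappa$ be the nearest point projection from $\R$ onto $[0,C+1]$. By Brouwer's
theorem, the map
\[
[0,C+1]^S\longrightarrow[0,C+1]^S,\qquad
t\longmapsto\bigl(\kappa(t_s+\beta_s(t)-\alpha_s)\bigr)_{s\in S}
\]
has a fixed point $t$.

Suppose that $\mu_{u_t}\ne\mu$. As the total masses agree, there are $s,s'\in S$
with $\beta_s(t)>\alpha_s$ and $\beta_{s'}(t)<\alpha_{s'}$. Since $t$ is fixed,
$t_s=C+1$ and $t_{s'}=0$. Since $\beta_s(t)>0$, the point $s$ is a vertex of
$u_t$. Lemma \ref{envelope} now gives $u_t(s)=C+1$ and $u_t(s')\le0$. This
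contradicts the choice of $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for algebraically closed $K$]
The skeleton is a compact real torus. So $\mu$ is the weak limit of a sequence
of finitely supported positive measures on it, all of mass $\deg_L(A)$. By
Proposition \ref{discrete}, they have the form $\mu_{u_k}$ with $u_k$
polyhedral. Adding constants, we may assume that $\max u_k=0$. By Lemma
\ref{compact} and the Arzel\`a--Ascoli theorem, a subsequence converges
uniformly to a function $u$. Then $\metr_u$ is a continuous semipositive metric,
and $\mu_u=\mu$ by \ref{measures}.

Uniqueness is the theorem of Yuan and Zhang \cite{YZ}: over such a field, two
continuous semipositive metrics on an ample line bundle over a projective
variety are proportional if they have the same measure.
\end{proof}

\subsection{Descent}\label{subsec:descent}
Now let $K$ be any non-trivially valued non-archimedean field, and let $F$ be
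the completion of an algebraic closure $\overline K$.

\begin{art}\label{basechange}
The compact group $G={\rm Aut}(\overline K/K)$ acts continuously on $A_F^\an$,
and $\pi\colon A_F^\an\to A^\an$ is the quotient map
\cite[Corollary 1.3.6]{Ber}. The canonical skeleton of $A_F$ is $G$-stable, and
its image is the canonical skeleton of $A$ \cite[\S 6.5]{Ber}. Averaging
continuous functions over $G$ shows that a positive Radon measure on $A^\an$ has
a unique $G$-invariant lift.

A continuous metric on $L^\an$ is semipositive if and only if its base change to
$F$ is semipositive. In that case, its measure is the image under $\pi$ of the
measure of the base change \cite[\S 7 and \S 8.1]{BE}.
\end{art}

\begin{proof}[Proof of Theorem \ref{main}]
The invariant lift $\mu_F$ of $\mu$ is supported on the skeleton of $A_F$. So it
is the measure of a continuous semipositive metric on $L_F^\an$. Write this
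metric as $e^{-\varphi}\pi^*\metr_0$, where $\metr_0$ is any continuous metric
on $L^\an$. For $\sigma\in G$, the metric $e^{-\varphi\circ\sigma}\pi^*\metr_0$
is another semipositive solution. By uniqueness over $F$, the function
$\varphi\circ\sigma-\varphi$ is constant. The constant is $0$ because
$\varphi\circ\sigma$ and $\varphi$ have the same maximum. So $\varphi$ descends
to a continuous function on $A^\an$, and $e^{-\varphi}\metr_0$ is a solution by
\ref{basechange}.

The base change of any solution has a $G$-invariant measure with image $\mu$,
which must be $\mu_F$. Thus uniqueness over $K$ follows from uniqueness over
$F$.
\end{proof}

\appendix

\section{The correspondence theorem}

Maxima of affine functions also give a short proof of the second theorem in the
introduction of \cite{BGJK}. We adopt the definitions of forms, currents and
positivity from \cite[\S 2]{BGJK} and \cite{CLD}. Here $K$ is any
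non-archimedean field. Let $\Sigma$ be a smooth fan in $N_\R\simeq\R^n$, and let
$U$ be open in the tropical toric variety $N_\Sigma$. For $w\in\{\infty,v\}$,
let $\trop_w\colon X_{\Sigma,w}^\an\to N_\Sigma$ be the complex or
non-archimedean tropicalization. It is the topological quotient by the compact
torus $\mathbb S_w$ \cite[\S\S 4.1--4.2]{BPS}.

Let $\theta$ be a current given locally on $U$ as $d'd''[h]$ with $h$
continuous, the local potentials differing by affine functions. Let $\theta_w$
be the current with local potentials $h\circ\trop_w$. A continuous real function
$\varphi$ is \emph{$\theta$-psh} if $d'd''[\varphi]+\theta$ is positive. The same
definition applies to $\theta_w$, with $dd^c$ in place of $d'd''$ for
$w=\infty$.

\begin{thm}
The map $\varphi\mapsto\varphi\circ\trop_w$ is a bijection from the continuous
$\theta$-psh functions on $U$ onto the continuous $\mathbb S_w$-invariant
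$\theta_w$-psh functions on $\trop_w^{-1}(U)$.
\end{thm}

\begin{proof}
The continuous invariant functions are exactly the functions
$\varphi\circ\trop_w$ with $\varphi$ continuous. Positivity is local, so after
replacing $\varphi$ by $\varphi+h$ we may assume that $\theta=0$. We show that
each of $\varphi$, $\varphi\circ\trop_\infty$ and $\varphi\circ\trop_v$ is psh
if and only if $\varphi$ is locally convex on $U\cap N_\R$.

Positivity of $d'd''[\varphi]$ on $U\cap N_\R$ says that the distributional
Hessian of $\varphi$ is positive semidefinite, so it implies convexity. This
positivity also holds if $\varphi\circ\trop_w$ is psh. To see this, test against
pull-backs of forms with compact support in $U\cap N_\R$. Pull-back along
$\trop_w$ respects $d'd''$, positivity and integrals of forms of top degree.

Conversely, let $\varphi$ be locally convex on $U\cap N_\R$. As $\Sigma$ is
smooth, every point of $U$ has an open neighbourhood
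$U'=(a,\infty]^r\times\Omega$ in $U$, in suitable coordinates, with
$\Omega\subset\R^{n-r}$ open and convex. By continuity, $\varphi$ is convex on
each stratum of $U'$. It is non-increasing in each of $x_1,\dots,x_r$, being
convex with a finite limit at $\infty$.

For $y\in U'$, let $\ell_y$ be a supporting affine function at $y$ of the
restriction of $\varphi$ to the stratum of $y$. It involves only the coordinates
that are finite at $y$, and its slopes in $x_1,\dots,x_r$ are $\le0$. So it
defines a continuous function $U'\to\R\cup\{-\infty\}$. By monotonicity,
$\ell_y\le\varphi$ on all of $U'$, with equality at $y$. Given $\varepsilon>0$
and a relatively compact open subset $U''$ of $U'$, compactness yields finitely
many of these functions $\ell_1,\dots,\ell_k$ whose maximum is within
$\varepsilon$ of $\varphi$ on $U''$.

Let $\psi=M_\varepsilon(\ell_1,\dots,\ell_k)$ be their regularized maximum
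\cite[Lemma I.5.18]{Dem}; this device is also used in \cite[\S 5.4]{BGJK}. Then
$|\psi-\varphi|\le2\varepsilon$ on $U''$. Near a point $x\in U''$, the function
$\psi$ depends only on those $\ell_j$ that are finite at $x$. So it is a smooth
convex function of the coordinates that are finite at $x$. Accordingly,
$\psi\circ\trop_w$ is locally a smooth convex function of the logarithms of
absolute values of invertible monomials. Hence $\psi$ and $\psi\circ\trop_w$ are
smooth psh functions. Positivity of the currents is preserved as
$\varepsilon\to0$.
\end{proof}

\begin{thebibliography}{BGJK}

\bibitem[Ale]{Ale} A.~D. Alexandrov, \emph{Convex polyhedra}, Springer, 2005.

\bibitem[Ber]{Ber} V.~G. Berkovich, \emph{Spectral theory and analytic geometry
over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[BL]{BL} S. Bosch and W. L\"utkebohmert, \emph{Degenerating abelian
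varieties}, Topology 30 (1991).

\bibitem[BE]{BE} S. Boucksom and D. Eriksson, \emph{Spaces of norms, determinant
of cohomology and Fekete points in non-Archimedean geometry}, Adv. Math. 378
(2021).

\bibitem[BFJ]{BFJ} S. Boucksom, C. Favre and M. Jonsson, \emph{Solution to a
non-Archimedean Monge--Amp\`ere equation}, J. Amer. Math. Soc. 28 (2015).

\bibitem[BGJK]{BGJK} J.~I. Burgos Gil, W. Gubler, P. Jell and K. K\"unnemann,
\emph{Pluripotential theory for tropical toric varieties and non-archimedean
Monge--Amp\`ere equations}, arXiv:2102.07392.

\bibitem[BPS]{BPS} J.~I. Burgos Gil, P. Philippon and M. Sombra,
\emph{Arithmetic geometry of toric varieties. Metrics, measures and heights},
Ast\'erisque 360 (2014).

\bibitem[CL]{CL} A. Chambert-Loir, \emph{Mesures et \'equidistribution sur les
espaces de Berkovich}, J. Reine Angew. Math. 595 (2006).

\bibitem[CLD]{CLD} A. Chambert-Loir and A. Ducros, \emph{Formes
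diff\'erentielles r\'eelles et courants sur les espaces de Berkovich},
arXiv:1204.6277.

\bibitem[CE]{CE} D. Cordero-Erausquin, \emph{Sur le transport de mesures
p\'eriodiques}, C. R. Acad. Sci. Paris S\'er. I Math. 329 (1999).

\bibitem[Dem]{Dem} J.-P. Demailly, \emph{Complex analytic and differential
geometry}, online book, 2012.

\bibitem[Fan]{Fan} Y. Fang, \emph{Metrized ample line bundles in non-Archimedean
geometry II}, arXiv:2511.21835.

\bibitem[FGK]{FGK} Y. Fang, W. Gubler and K. K\"unnemann, \emph{On the
non-archimedean Monge--Amp\`ere equation in mixed characteristic},
arXiv:2203.12282.

\bibitem[Gub07]{Gub07} W. Gubler, \emph{Tropical varieties for non-archimedean
analytic spaces}, Invent. Math. 169 (2007).

\bibitem[Gub10]{Gub10} W. Gubler, \emph{Non-archimedean canonical measures on
abelian varieties}, Compos. Math. 146 (2010).

\bibitem[GK]{GK} W. Gubler and K. K\"unnemann, \emph{Positivity properties of
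metrics and delta-forms}, J. Reine Angew. Math. 752 (2019).

\bibitem[GM]{GM} W. Gubler and F. Martin, \emph{On Zhang's semipositive
metrics}, Doc. Math. 24 (2019).

\bibitem[GS]{GS} W. Gubler and S. Stadl\"oder, \emph{Monge--Amp\`ere measures
for toric metrics on abelian varieties}, arXiv:2204.12179.

\bibitem[H\"O]{HO} J. Hultgren and M. \"Onnheim, \emph{An optimal transport
approach to Monge--Amp\`ere equations on compact Hessian manifolds},
arXiv:1607.02923.

\bibitem[Liu]{Liu} Y. Liu, \emph{A non-archimedean analogue of the Calabi--Yau
theorem for totally degenerate abelian varieties}, J. Differential Geom. 89
(2011).

\bibitem[Tem]{Tem} M. Temkin, \emph{On local properties of non-Archimedean
analytic spaces}, Math. Ann. 318 (2000).

\bibitem[YZ]{YZ} X. Yuan and S.-W. Zhang, \emph{The arithmetic Hodge index
theorem for adelic line bundles}, Math. Ann. 367 (2017); see Theorem 1.5 of
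arXiv:1304.3538.

\end{thebibliography}

\end{document}
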